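# A short proof that the Dupuis–Sezer–Wang importance sampler is asymptotically optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis, Sezer and Wang constructed a state-dependent importance sampler for population overflow in tandem Jackson networks and proved that it is asymptotically optimal. We give a short, self-contained proof for the same sampler. Jensen's inequality bounds the likelihood ratio by a telescoping product, with no Taylor remainder. Hölder's inequality then reduces the theorem to the exponential tail of one ordinary busy period, which we prove directly. The argument works for any number of nodes, gives a bound for finite $n$, and weakens the hypothesis $n\varepsilon_n\to\infty$ to $n\varepsilon_n\ge2$.

## 1. Previous proofs and what is new

Let $p_n$ be the probability that the population of a stable tandem network reaches $n$ during a busy period. The main results of Dupuis, Sezer and Wang [1] are their Theorems 3.6 and 3.8. They concern an estimator of $p_n$ for two nodes, with smoothing parameters $\varepsilon$ and $\delta$. The estimator is nearly asymptotically optimal for suitable fixed parameters, and asymptotically optimal when the parameters tend to zero at suitable rates.

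**The original proof** uses the relative entropy representation, a Hessian bound and a Taylor expansion to build a supermartingale. The accumulated errors are controlled by an exit-time estimate that is uniform over initial states [1, Proposition A.1]. That estimate rests on a monotone coupling and a sample-path large deviation theorem. The decay rate of $p_n$ is taken from Glasserman and Kou [5].

**The simplest earlier proof known to me** is that of de Boer and Scheinhardt [2], which I summarize from memory. They approximate the log-likelihood ratio of each path by a telescoping sum, with an error proportional to the length of the path. They control this error by estimating exponential moments of the overflow time *conditioned on overflow*. They also use the known decay rate of $p_n$.

Miretskiy, Scheinhardt and Mandjes [3] use a similar method for overflow of the second queue. Blanchet, Glynn and Leder [4] use Lyapunov inequalities to obtain polynomial bounds on the relative variance for particular smoothing parameters. Samplers for more general Jackson networks appear in [6, 7, 8].

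**The present proof removes three ingredients of the earlier ones.**

1. *The Taylor expansion and Hessian bound.* When $n\varepsilon\ge2$, one application of Jensen's inequality handles every step that changes the state, with no error term.
2. *The uniform or conditional exit-time estimate.* We need only an exponential moment of the unconditioned return time to the empty state. This single random variable does not depend on $n$, $\varepsilon$ or $\delta$.
3. *The large deviation input.* The inequality for the second moment closes on itself, and the decay rate of $p_n$ comes out as a corollary.

The proof, in Section 3, uses only the inequalities of Jensen and Hölder, the Markov property and optional stopping.

The idea of bounding the likelihood ratio path by path is from [2]. Hölder's inequality is also used in [1] to separate a time factor. The exponential tail of the busy period is classical (see [9]), and sums of exponentials are used as Lyapunov functions for Jackson networks in [10]. We prove the tail bound in full, so no step depends on a cited result.

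## 2. The sampler and the theorem

### The network

Fix $d\ge1$, an arrival rate $\lambda$, and service rates $\mu_1,\dots,\mu_d$ with
$$
0<\lambda<\mu:=\min_i\mu_i,\qquad \lambda+\mu_1+\dots+\mu_d=1 .
$$
Put $R=\mu/\lambda$ and $\gamma=\log R$. The possible steps are $v_0=e_1$ and $v_i=e_{i+1}-e_i$ for $1\le i\le d$, where $e_{d+1}=0$. Their probabilities are $\Theta(v_0)=\lambda$ and $\Theta(v_i)=\mu_i$.

At a state $z\in\mathbb Z_+^d$, call the step $v_i$ *fictitious* if $i\ge1$ and $z_i=0$, and *genuine* otherwise. Write $z\oplus v=z$ for a fictitious step and $z\oplus v=z+v$ for a genuine one. Under $\mathbb P$, let $Y_1,Y_2,\dots$ be independent with law $\Theta$, and set
$$
Z_0=0,\qquad Z_{k+1}=Z_k\oplus Y_{k+1}.
$$

Let $y_j(z)=z_1+\dots+z_j$, with $y_0=0$. Define
$$
\tau=\inf\{k\ge1:Z_k=0\},\qquad T_n=\inf\{k\ge0:y_d(Z_k)=n\},
$$
and let $A_n=\{T_n<\tau\}$ and $p_n=\mathbb P(A_n)$ for $n\ge1$.

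The linear functions $y_j$ satisfy
$$
y_j(v_0)=1,\qquad y_j(v_i)=-\mathbf 1_{\{i=j\}}\qquad(1\le i,j\le d). \tag{1}
$$
For $s>0$ put $\phi_j(s)=\sum_v\Theta(v)s^{y_j(v)}$. Then $\phi_0=1$ and
$$
\phi_j(s)=1-(s-1)(\mu_j/s-\lambda)\qquad(1\le j\le d). \tag{2}
$$
In particular, $\phi_j(R)\le1$ for all $j$.

### The sampler

Given $\varepsilon,\delta>0$, put
$$
a=e^{-\delta/\varepsilon},\qquad m=\frac{n\varepsilon}{2},\qquad
f_j(z)=a^jR^{y_j(z)/m},\qquad F=\sum_{j=0}^d f_j,\qquad \rho_j=\frac{f_j}{F}.
$$
Under the sampling measure $\mathbb Q$, the step taken from $z$ has law
$$
\bar\Theta(v\mid z)=\sum_{j=0}^d\rho_j(z)\,\frac{\Theta(v)R^{y_j(v)}}{\phi_j(R)} . \tag{3}
$$
The estimator is
$$
\hat p_n=\mathbf 1_{A_n}\prod_{k=0}^{T_n-1}\frac{\Theta(Y_{k+1})}{\bar\Theta(Y_{k+1}\mid Z_k)} .
$$

This is exactly the sampler of [1, (3.15)–(3.18) and §4.3.2], written in unscaled coordinates. Indeed, with $j=d+1-k$, the affine functions used there are $\bar W_k^\delta(x)=2\gamma-2\gamma y_j(x)-k\delta$, and
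$$
e^{-\bar W_k^\delta(z/n)/\varepsilon}=e^{((d+1)\delta-2\gamma)/\varepsilon}f_j(z).
$$
So the mixture weights agree. The law attached to $\bar W_k^\delta$ in [1] is proportional to $\Theta(v)e^{-\langle D\bar W_k^\delta,v\rangle/2}=\Theta(v)R^{y_j(v)}$, as in (3).

Let $M_n=\mathbb E^{\mathbb Q}[\hat p_n^2]$ be the second moment, and let $\mathbb E$ denote expectation under $\mathbb P$. Summing over the finite paths that make up $A_n$ gives $\mathbb E^{\mathbb Q}[\hat p_n]=p_n$ and $M_n=\mathbb E[\hat p_n]$. Thus
$$
p_n^2\le M_n=\mathbb E[\hat p_n]. \tag{4}
$$

### The result

Write $\Delta=d\delta+\varepsilon\log(d+1)$.

**Theorem.** *There are constants $c\in(0,1)$ and $C\ge1$, depending only on $\lambda,\mu_1,\dots,\mu_d$, such that whenever $n\varepsilon\ge2$ and $e^{-\delta/\varepsilon}<c$,*
$$
(\mu-\lambda)^2e^{-2\gamma n}\;\le\; p_n^2\;\le\; M_n\;\le\;
C^2\exp\Big\{-n\Big(2\gamma-\Delta-\frac{2\gamma}{c}e^{-\delta/\varepsilon}\Big)\Big\}. \tag{5}
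$$

Put $A=2\gamma/c$ and $B=1/\log(1/c)$. Taking logarithms in (5) gives the following.

**Corollary.**

(a) *For fixed $\varepsilon,\delta>0$ with $\varepsilon/\delta<B$,*
$$
\liminf_{n\to\infty}-\frac1n\log M_n\ge2\gamma-d\delta-\varepsilon\log(d+1)-Ae^{-\delta/\varepsilon}.
$$

(b) *If $\delta_n\to0$, $\varepsilon_n/\delta_n\to0$, and $n\varepsilon_n\ge2$ for all large $n$, then the estimator is asymptotically optimal:*
$$
\lim_{n\to\infty}-\frac1n\log M_n=2\gamma=2\lim_{n\to\infty}-\frac1n\log p_n .
$$

For $d=2$, part (a) is Theorem 3.6 of [1], with the loss $3\delta+3\varepsilon$ reduced to $2\delta+\varepsilon\log3$. Part (b) is Theorem 3.8 of [1], with $n\varepsilon_n\to\infty$ weakened to $n\varepsilon_n\ge2$. No ordering of the service rates is assumed, and equal rates are allowed.

## 3. Proof

### The likelihood ratio

**Lemma 1.** *If $n\varepsilon\ge2$, then on $A_n$ we have $\hat p_n\le e^{-n(\gamma-\Delta/2)}e^{aT_n}$.*

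*Proof.* Suppose that $v$ is genuine at $z$. Since $\phi_j(R)\le1$ and $m\ge1$, Jensen's inequality gives
$$
\frac{\bar\Theta(v\mid z)}{\Theta(v)}
\ge\sum_j\rho_j(z)R^{y_j(v)}
\ge\Big(\sum_j\rho_j(z)R^{y_j(v)/m}\Big)^m
=\Big(\frac{F(z+v)}{F(z)}\Big)^m . \tag{6}
$$

Suppose instead that $v_i$ is fictitious at $z$. Then $y_i(z)=y_{i-1}(z)$, so $\rho_i(z)=a\rho_{i-1}(z)\le a(1-\rho_i(z))$. Dropping the term $j=i$ from (3) and using (1),
$$
\frac{\bar\Theta(v_i\mid z)}{\Theta(v_i)}\ge1-\rho_i(z)\ge\frac1{1+a}\ge e^{-a}.
$$

In both cases,
$$
\frac{\Theta(v)}{\bar\Theta(v\mid z)}\le e^a\Big(\frac{F(z)}{F(z\oplus v)}\Big)^m .
$$
Multiply these inequalities along the path. Since $F(0)\le d+1$ and $F(Z_{T_n})\ge f_d(Z_{T_n})=a^dR^{n/m}$, we get
$$
\hat p_n\le e^{aT_n}\Big(\frac{d+1}{a^d}\Big)^mR^{-n}=e^{aT_n}e^{-n(\gamma-\Delta/2)}.\qquad\square
$$

### The busy period

Let $Ph(z)=\sum_v\Theta(v)h(z\oplus v)$ be the transition operator of $Z$. By (1), the only service that can change $y_j$ is the one at node $j$. Hence, for $s>0$ and $1\le j\le d$,
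$$
(Ps^{y_j})(z)=\phi_j(s)\,s^{y_j(z)}+\mathbf 1_{\{z_j=0\}}\,\mu_j(1-1/s)\,s^{y_{j-1}(z)} . \tag{7}
$$

**Lemma 2.** *There is $c\in(0,1)$ such that $C:=\mathbb E[e^{c\tau}]<\infty$.*

*Proof.* Fix $s\in(1,R)$. By (2), there is $b>0$ with $\phi_j(s)\le1-2b$ for $1\le j\le d$. Then (7) gives $Ps^{y_j}\le(1-2b)s^{y_j}+s^{y_{j-1}}$. So $V=\sum_{j=1}^db^js^{y_j}$ satisfies
$$
PV\le(1-2b)V+b(1+V)=V-bV+b .
$$

To absorb the constant $b$, let $g=(\mu/2)^{y_1+\dots+y_d}$, which takes values in $(0,1]$. At any $z\ne0$ some service is genuine. It has probability at least $\mu$ and multiplies $g$ by $2/\mu$. Thus $Pg\ge2g$ away from $0$.

The set $\{V\le2\}$ is finite, so we can choose $N>0$ with $Ng\ge b$ on it. Then $b\le Ng+bV/2$ everywhere. Away from $0$, the function $G=V+N(1-g)$ therefore satisfies
$$
PG-G\le-bV+b-Ng\le-bV/2 .
$$
Since $b\le V\le G\le(1+N/b)V$, there is $\theta\in(0,1)$ with $PG\le\theta G$ away from $0$. On $\{\tau>1\}$ we have $Z_1=e_1$. The Markov property and induction now give
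$$
b\,\mathbb P(\tau>k)\le\mathbb E[G(Z_k);\tau>k]\le\theta^{k-1}G(e_1)\qquad(k\ge1).
$$
Any $c\in(0,1)$ with $e^c\theta<1$ will do. $\square$

### Proof of the theorem

*Lower bound.* Choose $j$ with $\mu_j=\mu$, so that $\phi_j(R)=1$. By (7), $X_k=R^{y_j(Z_k)}-1$ is a submartingale. Up to time $T_n\wedge\tau$ it lies in $[0,R^n]$, and $X_\tau=0$. Since $1\le T_n\wedge\tau<\infty$ almost surely, optional stopping gives
$$
\mu-\lambda=\mathbb E[X_1]\le\mathbb E[X_{T_n\wedge\tau}]\le R^np_n .
$$
Together with (4), this proves the first two inequalities in (5).

*Upper bound.* Take $c$ and $C$ from Lemma 2, and put $\eta=a/c\in(0,1)$. On $A_n$ we have $T_n<\tau$. By (4), Lemma 1 and Hölder's inequality,
$$
M_n\le e^{-n(\gamma-\Delta/2)}\,\mathbb E[e^{a\tau}\mathbf 1_{A_n}]
\le e^{-n(\gamma-\Delta/2)}\,C^{\eta}\,p_n^{1-\eta}. \tag{8}
$$
In particular $M_n$ is finite, and it is positive by the lower bound. Substitute $p_n\le M_n^{1/2}$ in (8), square, and divide by $M_n^{1-\eta}$. This gives
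$$
M_n^{1+\eta}\le C^2e^{n\Delta}e^{-2\gamma n}.
$$
Since $C^2e^{n\Delta}\ge1$ and $1/(1+\eta)\ge1-\eta$, it follows that
$$
M_n\le C^2e^{n\Delta}e^{-2\gamma n(1-\eta)}.
$$
This is the last inequality in (5). $\blacksquare$

## 4. Two by-products

The proof of the main results is complete. This section records two further uses of the same argument.

### Polynomial relative variance

Take $\varepsilon=2/n$ and, as recommended in [1, Remark 3.7], $\delta=-\varepsilon\log\varepsilon$. Let $n>2/c$. Then
$$
a=2/n,\qquad \eta=2/(cn),\qquad e^{n\Delta/2}=(d+1)(n/2)^d.
$$
The bound $p_n\ge(\mu-\lambda)e^{-\gamma n}$ shows that $p_n^{-\eta}$ and $e^{-\gamma n}/p_n$ are bounded. Dividing (8) by $p_n^2$ gives
$$
M_n/p_n^2=O(n^d).
$$
Polynomial bounds of this kind are known from [4]. Here one follows with no further analysis.

### General subsolutions

Theorem 4.2 of [1], stated there without proof, extends the result to other target sets and other subsolutions. Our argument covers it as well. We take the derivative bound on a neighbourhood of the domain, so that it holds along every step. This is automatic for affine functions.

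Let $\Gamma\subset\mathbb R_+^d$ be closed, with $0\notin\Gamma$ and $U=\mathbb R_+^d\setminus\Gamma$ bounded. Let $T_n$ now be the hitting time of $n\Gamma$. As in [1], assume that $-\frac1n\log p_n\to\gamma'$.

Fix $J$. For each $n$, let $W_1,\dots,W_J$ be $C^2$ functions whose second derivatives are bounded, uniformly in $n$, on a fixed neighbourhood of $\overline U$. Put
$$
W=-\varepsilon_n\log\sum_je^{-W_j/\varepsilon_n},\qquad
\rho_j=e^{(W-W_j)/\varepsilon_n},\qquad
\psi(r)=\sum_v\Theta(v)e^{-\langle r,v\rangle/2}.
$$
The Hamiltonian of [1] is $-2\log\psi$. At $x=z/n$, sample from
$$
\bar\Theta(v\mid z)=\sum_j\rho_j(x)\frac{\Theta(v)e^{-\langle DW_j(x),v\rangle/2}}{\psi(DW_j(x))}.
$$

**Proposition.** *Suppose that $\varepsilon_n\to0$, that $n\varepsilon_n\ge2$ for all large $n$, and that:*

1. *$\psi(DW_j)\le1$ on $U$ for every $j$;*
2. *$\min_jW_j\le0$ on $\Gamma$, and $\liminf_n\min_jW_j(0)\ge2\gamma'$;*
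3. *$\langle DW(x),v_i\rangle\le\bar\varepsilon_n$ whenever $x\in U$ and $x_i=0$, where $0\le\bar\varepsilon_n\to0$.*

*Then $-\frac1n\log M_n\to2\gamma'$.*

*Proof.* Put $f_j(z)=e^{-W_j(z/n)/\varepsilon_n}$, $F=\sum_jf_j$ and $m=n\varepsilon_n/2$. The derivative bound gives a constant $L\ge0$ such that, for large $n$ and $x=z/n\in U$,
$$
e^{-\langle DW_j(x),v\rangle/2}\ge e^{-L/n}\big(f_j(z+v)/f_j(z)\big)^m .
$$
For a genuine step, assumption 1 and Jensen's inequality give, as in (6),
$$
\bar\Theta(v\mid z)/\Theta(v)\ge e^{-L/n}\big(F(z+v)/F(z)\big)^m.
$$
For a fictitious step, use $DW=\sum_j\rho_jDW_j$, convexity of the exponential, and assumptions 1 and 3:
$$
\bar\Theta(v_i\mid z)/\Theta(v_i)\ge e^{-\langle DW(x),v_i\rangle/2}\ge e^{-\bar\varepsilon_n/2}.
$$

Let $a_n=L/n+\bar\varepsilon_n/2$, which tends to $0$. We have $F(0)^m=e^{-nW(0)/2}$, and $F\ge1$ on $n\Gamma$ by assumption 2. Telescoping and Hölder's inequality give, as in (8),
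$$
M_n\le Ce^{-nW(0)/2}\,p_n^{1-a_n/c}
$$
for large $n$. Since $W(0)\ge\min_jW_j(0)-\varepsilon_n\log J$, we obtain $\liminf_n-\frac1n\log M_n\ge2\gamma'$. The matching upper limit follows from $M_n\ge p_n^2$. $\square$

The separate feedback example in [1, §5] is not treated here.
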